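\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}

\title{Asymptotic normality\\ through\\ ratios of factorial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general central limit theorem of Bobecka,
Hitczenko, L\'opez-Bl\'azquez, Rempa{\l}a and Weso{\l}owski. Newton's
interpolation formula, applied to the ratio of consecutive factorial moments,
yields an exact recurrence for central moments. Under the assumptions of the
theorem this recurrence converges, term by term, to the one for the normal law.
The proof uses neither cumulants nor partitions. As by-products we recover limit
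theorems for classical discrete distributions and the partition identity behind
the original proof.
\end{abstract}

\section{Introduction}

The method of moments is among the oldest ways of proving convergence to the
normal law. It says that if $Z$ is standard normal and $\E\,U_n^m\to\E\,Z^m$ for
every $m\ge1$, then $U_n\stackrel{d}{\to}Z$; see \cite[Theorem~30.2]{b}. For
counting variables, however, the quantities available in closed form are usually
the factorial moments. A central moment is a signed combination of their
products, and the difficulty is to see why the large terms in it cancel.

Bobecka, Hitczenko, L\'opez-Bl\'azquez, Rempa{\l}a and Weso{\l}owski
\cite[Theorem~4.1]{bhlrw} found a general form of the factorial moments which
guarantees asymptotic normality, and applied it to a range of allocation
schemes. Their proof has three parts. Stirling numbers reduce the problem to
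factorial cumulants. An identity for sums over partitions, proved by a delicate
induction, shows that the leading terms of these cumulants vanish. The remaining
multiple series is then estimated.

Other work offers substitutes for parts of this argument. Arizmendi, Fujie and
Ueda \cite{afu} obtain a refined form of the partition identity by generating
functions and M\"obius inversion. The cumulant bound can also be drawn from
F\'eray's criterion for small cumulants (\cite[Section~2.2]{f1},
\cite[Proposition~5.8]{f2}), which rests on the M\"obius function of the
partition lattice and an expansion over connected hypergraphs. This is the
shortest earlier route known to us. After proving the criterion one must still
verify its hypothesis and pass from factorial to ordinary cumulants. For
non-negative variables there is also the theorem of Gao and Wormald \cite{gw}
(see also \cite{hw}), which requires moments of growing order and a comparison
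of falling factorials with powers in that range. Gatea and Huang \cite{gh}
expand the central moments directly, but only for a class of factorial moments
that are rational in the parameter.

In this paper we prove the theorem of \cite{bhlrw} from the \emph{ratios} of
consecutive factorial moments. Section~\ref{sec:ratios} gives a linear
recurrence for central moments whose coefficients are the finite differences of
these ratios. The only cancellation left to explain, in Section~\ref{sec:clt},
is that a $k$th difference annihilates polynomials of degree less than $k$.
These two sections contain the whole proof, and the method of moments is the
only limit theorem they use. Section~\ref{sec:appl} collects some by-products.

The ingredients have classical precedents. Our recurrence is a covariance
identity of the kind used by Stein \cite{s} for the normal law and by Chen
\cite{c} for the Poisson law; see \cite{app} for the Pearson family and its
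discrete analogue. Kemp and Kemp \cite{kk} studied distributions for which the
ratio of consecutive factorial moments is a rational function of the order.
The vanishing of high differences of polynomials is also used in \cite{afu,gh}.
We have not found Lemma~\ref{id} in this generality, or Proposition~\ref{crit},
in the literature.

\section{Ratios of factorial moments}\label{sec:ratios}

We write $(x)_0=1$, $(x)_i=x(x-1)\cdots(x-i+1)$, and
\[
\Delta f(x)=f(x+1)-f(x),\qquad \nabla f(x)=f(x)-f(x-1).
\]
Let $S$ be a real random variable with all moments finite, with mean $\mu$,
variance $\sigma^2$ and factorial moments $c_i=\E\,(S)_i$. Fix $m\ge1$ and
suppose that $c_1,\ldots,c_m\ne0$. For $0\le i,k\le m$ put
\[
\rho(i)=\frac{c_{i+1}}{c_i},\qquad
r_k=\Delta^k\rho(0)=\sum_{i=0}^k(-1)^{k-i}\binom ki\rho(i).
\]
Newton's formula, that is, the binomial expansion of $(1+\Delta)^i$, reads
\begin{equation}\label{newton}
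\rho(i)=\sum_{k=0}^i\binom ik r_k .
\end{equation}
Since $\sigma^2=c_2+\mu-\mu^2$, the first two coefficients satisfy
\begin{equation}\label{r01}
r_0=\mu,\qquad 1+r_1=\frac{\sigma^2}{\mu}.
\end{equation}

\begin{lem}\label{id}
For every polynomial $f$ of degree at most $m$,
\begin{equation}\label{cov}
\E\,[(S-\mu)f(S)]=\frac{\sigma^2}{\mu}\,\E\,[S\,\nabla f(S)]
+\sum_{k=2}^m\frac{r_k}{k!}\,\E\,[(S)_k\nabla^kf(S)].
\end{equation}
\end{lem}

\begin{proof}
By linearity we may take $f(x)=(x)_i$ with $0\le i\le m$. Then
$xf(x)=(x)_{i+1}+i(x)_i$, and iterating $\nabla(x)_i=i\,(x-1)_{i-1}$ gives
$(x)_k\nabla^kf(x)=(i)_k(x)_i$. By \eqref{r01}, the two sides of \eqref{cov}
are therefore
\[
c_i\bigl(\rho(i)+i-r_0\bigr)\qquad\mbox{and}\qquad
c_i\Bigl(i(1+r_1)+\sum_{k=2}^m\binom ik r_k\Bigr).
\]
They are equal by \eqref{newton}.
\end{proof}

For a sequence $(S_n)$ we denote the corresponding quantities by $\mu_n$,
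$\sigma_n$, $c_{i,n}$, $\rho_n$ and $r_{k,n}$, and we set
$U_n=(S_n-\mu_n)/\sigma_n$. The next result gives conditions under which the sum
over $k\ge2$ in \eqref{cov} is negligible and the limit is normal.

\begin{prop}\label{crit}
Let the variables $S_n$ have all moments finite, and for each fixed $i$ let
$c_{i,n}\ne0$ for all large $n$. Suppose that
\begin{equation}\label{A}
\sigma_n\to\infty,\qquad \frac{\sigma_n}{\mu_n}\to0,
\end{equation}
and
\begin{equation}\label{B}
\frac{r_{k,n}\,\mu_n^k}{\sigma_n^{k+1}}\to0\qquad\mbox{for every }k\ge2.
\end{equation}
Then $U_n\stackrel{d}{\to}{\cal N}(0,1)$, with convergence of all moments.
\end{prop}

\begin{proof}
Fix $m\ge1$ and let $n$ be large. Apply \eqref{cov} to
$f(x)=((x-\mu_n)/\sigma_n)^m$ and divide by $\sigma_n$. This gives
\begin{equation}\label{rec}
\E\,U_n^{m+1}=\E\,W_{1,n}(U_n)
+\sum_{k=2}^m\frac{r_{k,n}\,\mu_n^k}{k!\,\sigma_n^{k+1}}\;\E\,W_{k,n}(U_n),
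\end{equation}
where $W_{k,n}$ is $\mu_n^{-k}(x)_k\,\sigma_n^k\nabla^kf(x)$ written in the
variable $u=(x-\mu_n)/\sigma_n$. Explicitly,
\[
W_{k,n}(u)=\bigl(D_n^k\,u^m\bigr)\prod_{l=0}^{k-1}
\Bigl(1+\frac{\sigma_nu-l}{\mu_n}\Bigr),
\qquad D_ng(u)=\frac{g(u)-g(u-1/\sigma_n)}{1/\sigma_n}.
\]
The operator $D_n$ lowers degrees, so $W_{k,n}$ has degree at most $m$. By
\eqref{A}, coefficient by coefficient, $D_n^ku^m$ tends to the $k$th derivative
of $u^m$ and the product tends to $1$. Hence the coefficients of $W_{k,n}$
converge to those of $(m)_ku^{m-k}$.

We now use induction. The moments of $U_n$ of orders $0$ and $1$ are those of a
standard normal variable $Z$. If $\E\,U_n^l\to\E\,Z^l$ for all $l\le m$, then
$\E\,W_{k,n}(U_n)\to(m)_k\,\E\,Z^{m-k}$ for $1\le k\le m$. Thus \eqref{rec} and
\eqref{B} give
\[
\E\,U_n^{m+1}\to m\,\E\,Z^{m-1}=\E\,Z^{m+1}.
\]
The method of moments completes the proof.
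\end{proof}

\section{Central Limit Theorem: the general case}\label{sec:clt}

For a Poisson variable with mean $L$ we have $c_i=L^i$, so $\rho$ is constant
and $r_k=0$ for $k\ge1$. The theorem of \cite{bhlrw} concerns perturbations of
these factorial moments. We will see that for such perturbations each difference
of $\rho$ gains a factor $1/n$.

\begin{thm}[{\cite[Theorem~4.1]{bhlrw}}]\label{main}
Let $(S_n)$ be real random variables with $\sigma_n\to\infty$. Suppose that for
each $i\ge1$ and all sufficiently large $n$
\begin{equation}\label{form}
c_{i,n}=L_n^i\exp\Bigl(\sum_{j\ge1}\frac{Q^{(n)}_{j+1}(i)}{jn^j}\Bigr).
\end{equation}
Here the $L_n$ are real, and the $Q_j^{(n)}$ are polynomials with
$\deg Q_j^{(n)}\le j$ and
\begin{equation}\label{bound}
|Q_j^{(n)}(i)|\le(Ci)^j,\qquad i=0,1,2,\ldots,
\end{equation}
for one constant $C$ and all $n$ and $j$. If
\begin{equation}\label{small}
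\frac{L_n^J}{n^{J-1}\sigma_n^J}\to0\qquad\mbox{for every }J\ge3,
\end{equation}
then $U_n\stackrel{d}{\to}{\cal N}(0,1)$.
\end{thm}

\begin{proof}
For large $n$ we have $L_n\ne0$, since $c_{1,n}=c_{2,n}=0$ would give
$\sigma_n=0$. So each $c_{i,n}$ is eventually non-zero. By \eqref{bound},
formula \eqref{form} holds for $i=0$ as well. We claim that for each fixed
$k\ge0$
\begin{equation}\label{est}
\mu_n\sim L_n\qquad\mbox{and}\qquad r_{k,n}=O\bigl(|L_n|\,n^{-k}\bigr).
\end{equation}

We may assume that $C\ge1$. Put $K=2C^2(k+1)^2$ and $q_j=\Delta Q_{j+1}^{(n)}$.
Then $\deg q_j\le j$, and $|q_j(i)|\le2(C(k+1))^{j+1}\le K^j$ for $0\le i\le k$.
Define polynomials $P_l$, depending on $n$, by
\[
\exp\Bigl(\sum_{j\ge1}q_j(x)\frac{t^j}{j}\Bigr)=\sum_{l\ge0}P_l(x)\,t^l .
\]
Thus $P_0=1$, and $P_l$ is a combination, with positive coefficients, of the
products $q_{j_1}\cdots q_{j_s}$ with $j_1+\cdots+j_s=l$. Hence $\deg P_l\le l$.
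Replacing each $q_j$ by $K^j$ turns the left-hand side into $(1-Kt)^{-1}$, so
$|P_l(i)|\le K^l$ for $0\le i\le k$. For these $i$ and large $n$ the series
converge absolutely at $t=1/n$, and \eqref{form} gives
\[
\rho_n(i)=L_n\sum_{l\ge0}\frac{P_l(i)}{n^l}.
\]
Taking $i=0$ we get $\mu_n\sim L_n$. Since $\Delta^kP_l=0$ for $l<k$, we also get
\[
|r_{k,n}|\le2^k|L_n|\sum_{l\ge k}\Bigl(\frac Kn\Bigr)^l,
\]
which proves \eqref{est}.

By \eqref{r01} and \eqref{est}, $\sigma_n^2=\mu_n+O(\mu_n^2/n)$. As
$\sigma_n\to\infty$, this forces $|\mu_n|\to\infty$, and dividing by $\mu_n^2$
gives \eqref{A}. Finally, for $k\ge2$,
\[
\frac{r_{k,n}\,\mu_n^k}{\sigma_n^{k+1}}
=O\Bigl(\frac{|L_n|^{k+1}}{n^k\sigma_n^{k+1}}\Bigr)\to0
\]
by \eqref{small} with $J=k+1$. So Proposition~\ref{crit} applies.
\end{proof}

\begin{rem}
The statement in \cite{bhlrw} asks for \eqref{form} for all $n$, and assumes in
addition that $\mu_n/\sigma_n^3\to0$. The proof above needs neither requirement.
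\end{rem}

\begin{rem}
In \cite{bhlrw} the bound \eqref{bound} is imposed for $i\in{\mathbb N}$. This
must include $i=0$. The proof there needs $Q_j^{(n)}(0)=0$, because the
partition identity covers only positive exponents, and without it the statement
is false. Indeed, let $S_n$ be Poisson with mean $n$ with probability
$e^{-1/n}$, and $0$ otherwise. Then $c_{i,n}=n^ie^{-1/n}$ for $i\ge1$, which is
\eqref{form} with $Q_2^{(n)}=-1$ and the other polynomials zero. Moreover
$\mu_n=n+O(1)$ and $\sigma_n^2\sim2n$. All assumptions hold except \eqref{bound}
at $i=0$, yet $U_n\stackrel{d}{\to}{\cal N}(0,1/2)$.
\end{rem}

\section{Applications}\label{sec:appl}

Applications of Theorem~\ref{main} to allocation schemes are given in
\cite[Section~5]{bhlrw}. Here we use the ratios directly to re-derive some known
results. Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Classical discrete distributions}

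\subsubsection{Binomial and negative binomial schemes}
If $S_n$ is binomial with parameters $n$ and $p_n$, then $\rho_n(i)=(n-i)p_n$.
If it is negative binomial, counting failures before the $n$th success, then
$\rho_n(i)=(n+i)(1-p_n)/p_n$. Both ratios are linear in $i$, so $r_{k,n}=0$ for
$k\ge2$ and only \eqref{A} has to be checked. It holds when
$np_n(1-p_n)\to\infty$ in the first case, and when $n(1-p_n)\to\infty$ in the
second.

\subsubsection{Hypergeometric scheme}
Let $S_n$ count the white balls in a sample of size $n$, taken without
replacement from $N=N(n)$ white and $M=M(n)$ black balls. With $T=N+M$ we have
$c_{i,n}=(n)_i(N)_i/(T)_i$, so
\[
\rho_n(i)=n-M-i+\frac{M(T-n)}{T-i},\qquad
r_{k,n}=\frac{k!\,M(T-n)}{(T)_{k+1}}\quad(k\ge2).
\]
Assume only that $\sigma_n\to\infty$. Since
$\sigma_n^2=\mu_nM(T-n)/(T)_2\le\mu_n\le\min\{n,N\}$, each $c_{i,n}$ is
eventually non-zero and \eqref{A} holds. Also, as $\mu_n\le T\to\infty$,
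\[
\frac{r_{k,n}\,\mu_n^k}{\sigma_n^{k+1}}
=\frac{k!\,\mu_n^{k-1}}{(T-2)_{k-1}\,\sigma_n^{k-1}}=O(\sigma_n^{1-k}).
\]
Thus $S_n$ is asymptotically normal whenever its variance tends to infinity.

\subsection{Partition identities}

Write a partition of $J$ as $\pi=(m_1,\ldots,m_J)$, where $\sum_i im_i=J$, and
put $H_\pi(s)=\sum_i i^sm_i$. Define the numbers $D_\pi$ by the formal expansion
\[
\log F(z)=\sum_{J\ge1}b_J\frac{z^J}{J!},\qquad
b_J=\sum_{\pi}D_\pi\prod_{i=1}^Ja_i^{m_i},
\]
where $F(z)=\sum_{i\ge0}a_iz^i/i!$, $a_0=1$, and $\pi$ runs over the partitions
of $J$.

\begin{prop}[{\cite[Proposition~3.1]{bhlrw}}]
If $s_1,\ldots,s_I$ are positive integers and $\sum_h(s_h-1)\le J-2$, then
$\sum_\pi D_\pi\prod_{h=1}^IH_\pi(s_h)=0$.
\end{prop}

\begin{proof}
Take $a_i=\exp\bigl(\sum_hy_ht^{s_h-1}i^{s_h}\bigr)$, a formal power series in
$t,y_1,\ldots,y_I$. In $\rho(i)=a_{i+1}/a_i$, the coefficient of a monomial of
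degree $l$ in $t$ is a polynomial in $i$ of degree at most $l$. Hence $t^k$
divides $r_k=\Delta^k\rho(0)$. By \eqref{newton},
$F'=\sum_kr_kz^kF^{(k)}/k!$, so $v=F'/F=\sum_mv_mz^m$ satisfies
\[
v=r_0+\sum_{k\ge1}\frac{r_k}{k!}\,z^k\Bigl(\frac{d}{dz}+v\Bigr)^k1 .
\]
For $1\le k\le m$, the coefficient of $z^{m-k}$ in $(d/dz+v)^k1$ is a linear
combination of products $v_{l_1}\cdots v_{l_q}$ with $1\le q\le k$ and
$l_1+\cdots+l_q=m-q$. All these indices are less than $m$, and their sum is at
least $m-k$. By induction on $m$, $t^m$ divides $v_m$. Thus $t^{J-1}$ divides
\[
(J-1)!\,v_{J-1}=b_J
=\sum_\pi D_\pi\exp\Bigl(\sum_hy_ht^{s_h-1}H_\pi(s_h)\Bigr).
\]
The coefficient of $y_1\cdots y_I$ on the right is the sum in question
multiplied by $t^{\sum_h(s_h-1)}$. This exponent is less than $J-1$, so the sum
is zero.
\end{proof}

\end{document}
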